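\documentclass[11pt,reqno]{amsart}

\usepackage[left=2.9cm,top=3cm,right=2.9cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\df}{\,\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\InjRad}{InjRad}

\title[A short proof of eigenfunction delocalisation]{A short proof of eigenfunction delocalisation on large genus surfaces}
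\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Thomas: a set carrying a proportion $\eps$ of the $L^2$ mass of a Laplacian eigenfunction on a compact hyperbolic surface has volume exponentially large in the scale up to which the surface has few geodesic loops. The tempered and untempered bounds both come from one inequality, into which we substitute an explicit test function. Both exponents improve, and the tempered one no longer depends on the eigenvalue. The corresponding bounds for Weil--Petersson random surfaces of large genus follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
On a negatively curved manifold, eigenfunctions of the Laplacian are expected to spread out. At high energy, this expectation is expressed by the Quantum Unique Ergodicity conjecture of Rudnick and Sarnak \cite{RS}. One can also keep the energy bounded and let the manifold grow. For hyperbolic surfaces in this regime, Le Masson and Sahlsten \cite{LS} proved a quantum ergodicity theorem, and Gilmore, Le Masson, Sahlsten and Thomas \cite{GLST} bounded the $L^p$ norms of eigenfunctions. More recently, Kim and Tao \cite{KT} obtained polynomially decaying sup norm bounds on random covers of a fixed surface.

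This article concerns the size of a set on which an eigenfunction has a prescribed amount of mass. Brooks and Lindenstrauss \cite{BL13} showed that such a set must be large on a regular graph with few short cycles, and Ganguly and Srivastava \cite{GS} simplified and sharpened their argument. Thomas \cite{Th} proved the analogue for hyperbolic surfaces, and we know of no other proof of his theorem. For tempered eigenvalues, he combines smoothed wave propagators along an arithmetic progression of times. Their kernels are not compactly supported, and the bound on their norms is taken from \cite{GLST}, which relies on kernel estimates from \cite{BL14}. For untempered eigenvalues, he uses a ball averaging operator, whose Selberg transform needs a separate analysis.

Our proof uses neither family of operators. We start instead from a non-negative Lipschitz function on the real line that vanishes at short times and at long times. A single elementary estimate controls the kernel attached to any such function, and it then remains to choose the function. Apart from the spectral theorem, the only outside result in the deterministic proof is the classical theorem of Selberg recalled in Section \ref{sec:harmonic}.

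\subsection{Deterministic Delocalisation}
Let $X=\Gamma\backslash\H$ be a compact hyperbolic surface. Our geometric hypothesis is that, for some constants $A,R>0$,
\begin{equation}\label{eq:count}
|\{\gamma\in\Gamma : d(z,\gamma w)\leq t\}|\leq Ae^{t/4}\quad\text{for all } z,w\in\H \text{ and } 0\leq t<R.
\end{equation}
The hypothesis in \cite{GLST,Th} is that this count is at most $C(X)C_0(\delta)e^{\delta t}$ for every $\delta>0$ and $t\leq R(X)$. It implies \eqref{eq:count} with $R=R(X)$ and $A=C(X)C_0(\frac14)$. We write eigenvalues as $\lambda=\frac14+s_\lambda^2$, where $s_\lambda\geq0$ if $\lambda\geq \frac14$ (the \emph{tempered} case) and $s_\lambda\in i(0,\frac12]$ otherwise.

\begin{thm}\label{thm:det}
Suppose that $X$ satisfies \eqref{eq:count}. Let $\psi_\lambda$ be an $L^2$-normalised eigenfunction of the Laplacian on $X$ with eigenvalue $\lambda$, and let $E\subseteq X$ be measurable with $\|\psi_\lambda\1_E\|_2^2=\eps>0$.
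\begin{enumerate}
\item If $\lambda\geq\frac14$ and $\eps R\geq16$, then
\[
\Vol(E)\geq\frac{\eps R}{24(3+s_\lambda)A}\,e^{\eps R/64}.
\]
\item If $\lambda=\frac14-b^2$ with $0<b\leq\frac12$, and $\eps e^{bR}\geq11$, then
\[
\Vol(E)\geq\frac{\eps}{27A}\,e^{(\frac14+b)R}.
\]
\end{enumerate}
\end{thm}

Let us check that this contains the main theorem of \cite{Th}. That result \cite[Theorems 1.3 and 3.5]{Th} asserts, for $R=R(X)$ sufficiently large, that
\begin{equation}\label{eq:thomas}
\Vol(E)\geq\frac{C\eps}{C(X)}\times
\begin{cases}
e^{d(\lambda)\eps R} & \text{if } \lambda\geq\frac14,\\
e^{(\frac14+\frac12\sqrt\sigma)R} & \text{if } 0<\lambda<\frac14-\sigma,
\end{cases}
\qquad d(\lambda)=\frac{1}{256\cosh(\pi s_\lambda/2)}.
\end{equation}
Here $\sigma>0$, and the constant $C$ is computed from the function $C_0$. The largeness conditions imposed in the two proofs there include, respectively,
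\begin{equation}\label{eq:large}
R\geq 64\eps^{-1}\cosh(\pi s_\lambda/2)\qquad\text{and}\qquad R\geq\tfrac{2}{\sqrt\sigma}\log(2+2\eps^{-1}).
\end{equation}
Since $\cosh(\pi s/2)\geq1+s^2\geq(3+s)/4$, the first condition gives $\eps R\geq16(3+s_\lambda)$, and then part (1) yields $\Vol(E)\geq\frac{2}{3A}e^{\eps R/64}$. In the untempered case we have $b>\sqrt\sigma$, so the second condition gives $\eps e^{bR}\geq\eps(2+2\eps^{-1})^2\geq16$, and part (2) applies. Hence \eqref{eq:thomas} holds throughout the range \eqref{eq:large} with $C=1/(27C_0(\frac14))$. Moreover, $d(\lambda)$ is replaced by $\frac1{64}$ and $\frac12\sqrt\sigma$ by $\sqrt\sigma$. These gains also allow $C=1$ in \eqref{eq:thomas} once $R$ is large in terms of $C_0(\frac14)$ as well.

\subsection{Random Surface Delocalisation}
Let $\P_g^{\mathrm{WP}}$ denote the Weil--Petersson volume on the moduli space of compact hyperbolic surfaces of genus $g$, normalised to be a probability measure. To verify \eqref{eq:count} for a random surface, we use the same geometric results as \cite{Th}. They play no part in the proof of Theorem \ref{thm:det}.

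\begin{defn}
A compact hyperbolic surface is \emph{$L$-tangle-free} if it contains no embedded pair of pants or one-holed torus with geodesic boundary of total length at most $2L$.
\end{defn}

\begin{thm}[Monk and Thomas {\cite[Theorems 4 and 9]{MT}}]\label{thm:MT}\leavevmode
\begin{enumerate}
\item For fixed $0<\kappa<1$, we have $\P_g^{\mathrm{WP}}(X\text{ is }\kappa\log(g)\text{-tangle-free})=1-O(\log(g)^2g^{\kappa-1})$.
\item Let $\alpha$ be a shortest geodesic loop based at a given point of an $L$-tangle-free surface. Every loop $\beta$ based at that point whose length satisfies $\ell(\alpha)+\ell(\beta)<L$ is homotopic, with fixed endpoints, to a power of $\alpha$.
\end{enumerate}
\end{thm}

\begin{thm}[Mirzakhani {\cite[Theorem 4.2]{Mi}}]\label{thm:Mi}
For fixed $a>0$, the injectivity radius satisfies $\P_g^{\mathrm{WP}}(\InjRad(X)\geq g^{-a})=1-O(g^{-2a})$.
\end{thm}

Together with Theorem \ref{thm:det}, these give bounds in terms of the genus.

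\begin{thm}\label{thm:random}
Fix $0<c<\frac14$ and $a>0$. With $\P_g^{\mathrm{WP}}$-probability
\[
1-O\left(\frac{\log(g)^2}{g^{1-4c}}+g^{-2a}\right)
\]
as $g\to\infty$, the following hold for all $\psi_\lambda$, $E$ and $\eps$ as in Theorem \ref{thm:det}.
\begin{enumerate}
\item If $\lambda\geq\frac14$ and $c\eps\log(g)\geq16$, then
\[
\Vol(E)\geq\frac{c\eps\log(g)}{192(3+s_\lambda)}\,g^{c\eps/64-a}.
\]
\item If $\lambda=\frac14-b^2$ with $0<b\leq\frac12$, and $\eps g^{cb}\geq11$, then
\[
\Vol(E)\geq\frac{\eps}{216}\,g^{c(\frac14+b)-a}.
\]
\end{enumerate}
\end{thm}

The lower bounds in \cite[Theorem 1.6]{Th} are $C\eps g^{c\eps d(\lambda)-a}$ and $C\eps g^{c(\frac14+\frac12\sqrt\sigma)-a}$, with the same probability. They are deduced from \eqref{eq:thomas}, so they require $g$ to be large enough that $R=c\log(g)$ satisfies \eqref{eq:large}. The comparison made above shows that Theorem \ref{thm:random} implies both, with $C=\frac1{216}$.

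\section{Harmonic Analysis on Hyperbolic Surfaces}\label{sec:harmonic}
We write $d$ and $\mu$ for the distance and area on the hyperbolic plane $\H$, and regard functions on $X$ as $\Gamma$-invariant functions on $\H$. As $X$ is compact, $L^2(X)$ has an orthonormal basis of eigenfunctions of the non-negative Laplacian. For an even, integrable, compactly supported function $\phi$ on $\R$, put
\[
\widehat\phi(s)=\int_\R\phi(u)\cos(su)\df u,\qquad s\in\C.
\]
A bounded, measurable, compactly supported function $k:[0,\infty)\to\R$ defines a bounded operator on $L^2(X)$ by
\[
T_kf(z)=\int_Xk_\Gamma(z,w)f(w)\df\mu(w),\qquad k_\Gamma(z,w)=\sum_{\gamma\in\Gamma}k(d(z,\gamma w)).
\]

\begin{thm}[Selberg; see {\cite[Theorem 3.8]{Be}} or {\cite[Theorem 1.14]{Iw}}]\label{thm:selberg}
Every Laplacian eigenfunction $\psi_\lambda$ on $X$ satisfies $T_k\psi_\lambda=\widehat\phi(s_\lambda)\psi_\lambda$, where
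\begin{equation}\label{eq:abel}
\phi(u)=\sqrt2\int_{|u|}^\infty\frac{k(\rho)\sinh\rho}{\sqrt{\cosh\rho-\cosh u}}\df\rho.
\end{equation}
\end{thm}

The version for smooth $k$ implies the one stated here by dominated convergence.

We shall prescribe $\phi$ and recover $k$ by Abel's inversion formula. If $\phi$ is real, even, Lipschitz and compactly supported, then \eqref{eq:abel} is solved by
\begin{equation}\label{eq:inverse}
k(\rho)=-\frac1{\sqrt2\,\pi}\int_\rho^\infty\frac{\phi'(v)}{\sqrt{\cosh v-\cosh\rho}}\df v.
\end{equation}
Indeed, insert \eqref{eq:inverse} into the right side of \eqref{eq:abel}, put $x=\cosh\rho$, and exchange the integrals. Since $\int_p^q((x-p)(q-x))^{-1/2}\df x=\pi$ for $p<q$, the double integral converges absolutely and the result is $-\int_{|u|}^\infty\phi'(v)\df v=\phi(u)$.

\section{Delocalisation of Tempered Eigenfunctions}

\subsection{Outline of the proof}
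There are three steps, of which the first two apply to every eigenvalue.
\begin{enumerate}
\item If $\phi$ is supported in $r\leq|u|\leq R$, then the associated kernel on $X$ is exponentially small in $r$. [Lemma \ref{lem:kernel}]
\item If also $\phi\geq0$, and $\widehat\phi$ is large at $s_\lambda$ but not too negative on $\R$, then testing the operator against $\psi_\lambda\1_E$ bounds $\Vol(E)$ from below. [Proposition \ref{prop:main}]
\item To find such a $\phi$, we take a non-negative function with non-negative Fourier transform and cut out the times $|u|\leq r$. This changes the transform by only $O(r)$. [Subsection \ref{subsec:tempered}]
\end{enumerate}
Step (2) is the argument of Brooks and Lindenstrauss \cite{BL13}, as used in \cite{GS,Th}. The Fej\'er weight and the factor $1+\cos$ in step (3) come from Ganguly and Srivastava \cite{GS}, and compactly supported test functions are a standard tool in Selberg's theory. The simplification comes from cutting out short times in place of sampling along a progression, and from estimating the whole kernel at once. This avoids the smoothing multiplier $1/\cosh(\pi s/2)$ of \cite{Th}, which causes both the tails of the kernels and the dependence of $d(\lambda)$ on $\lambda$.

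We first record how tangle-freeness gives \eqref{eq:count}, by a shortened form of the argument in \cite[Lemma 3.1]{Th}. This is needed only for Theorem \ref{thm:random}.

\begin{lemma}\label{lem:tangle}
An $L$-tangle-free surface $X$ satisfies \eqref{eq:count} with $R=L/4$ and $A=8/\min\{1,\InjRad(X)\}$.
\end{lemma}

\begin{proof}
Let $t<L/4$ and let $S$ be the set in \eqref{eq:count}, which we may assume contains an element $\gamma_0$. Put $p=\gamma_0w$, and choose $\eta\in\Gamma\setminus\{\mathrm{id}\}$ minimising $d(p,\eta p)$. For any other $\gamma\in S$,
\[
d(p,\eta p)\leq d(p,\gamma\gamma_0^{-1}p)=d(\gamma_0w,\gamma w)\leq2t<L/2,
\]
so $\gamma\gamma_0^{-1}=\eta^n$ for some $n\in\Z$ by Theorem \ref{thm:MT}(2). The translation length of $\eta^n$ is at least $2|n|\InjRad(X)$, whence $|n|\leq t/\InjRad(X)$. Thus $|S|\leq1+2t/\InjRad(X)$, and the lemma follows from $1+2t\leq8e^{t/4}$.
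\end{proof}

\subsection{Construction of the Operator and the Volume Inequality}
From here on, $X$, $\psi_\lambda$, $E$ and $\eps$ are as in Theorem \ref{thm:det}. Note that $\eps\leq1$.

\begin{lemma}\label{lem:kernel}
Let $1\leq r<R$, and let $\phi$ be a real, even, Lipschitz function supported in $r\leq|u|\leq R$. Then the function $k$ in \eqref{eq:inverse} is bounded and compactly supported, and
\[
\sup_{z,w}|k_\Gamma(z,w)|\leq3A\|\phi'\|_\infty e^{-r/4}.
\]
\end{lemma}

\begin{proof}
Clearly $k(\rho)=0$ for $\rho\geq R$. Put $m=\max\{\rho,r\}$. Only the values $v=m+y$ with $y>0$ contribute to \eqref{eq:inverse}. For these, using $\sinh x\geq e^x/3$ for $x\geq1$,
\[
\cosh v-\cosh\rho\geq\cosh(m+y)-\cosh m=2\sinh(\tfrac y2)\sinh(m+\tfrac y2)\geq\tfrac13ye^{m+y/2}.
\]
As $\int_0^\infty y^{-1/2}e^{-y/4}\df y=2\sqrt\pi$ and $\sqrt{6/\pi}<\frac32$, it follows that
\[
|k(\rho)|\leq\tfrac32\|\phi'\|_\infty e^{-m/2}=\tfrac34\|\phi'\|_\infty\int_r^\infty\1_{\{\rho\leq t\}}e^{-t/2}\df t.
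\]
Now take $\rho=d(z,\gamma w)$ and sum over those $\gamma$ for which $\rho<R$. By \eqref{eq:count}, for every $t\geq0$ at most $Ae^{t/4}$ of them have $\rho\leq t$. Therefore
\[
|k_\Gamma(z,w)|\leq\tfrac34A\|\phi'\|_\infty\int_r^\infty e^{-t/4}\df t=3A\|\phi'\|_\infty e^{-r/4}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:main}
Let $\phi$ be as in Lemma \ref{lem:kernel}. Suppose that $\phi\geq0$, and that $\widehat\phi\geq-M$ on $\R$ for some $M\geq0$. Then
\begin{equation}\label{eq:main}
\eps\big(\widehat\phi(s_\lambda)+M\big)-M\leq3A\|\phi'\|_\infty e^{-r/4}\Vol(E).
\end{equation}
\end{prop}

\begin{proof}
For real $b$ we have $\widehat\phi(ib)=\int\phi(u)\cosh(bu)\df u\geq0$, so $\widehat\phi+M$ is non-negative at every spectral parameter of $X$. Let $f=\psi_\lambda\1_E$, so that $\|f\|_2^2=\langle f,\psi_\lambda\rangle=\eps$. Expand $f$ in an orthonormal basis of eigenfunctions $\psi_{\lambda_j}$ that includes $\psi_\lambda$. With $k$ as in \eqref{eq:inverse}, Theorem \ref{thm:selberg} gives
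\[
\langle T_kf,f\rangle+M\eps=\sum_j\big(\widehat\phi(s_{\lambda_j})+M\big)|\langle f,\psi_{\lambda_j}\rangle|^2\geq\big(\widehat\phi(s_\lambda)+M\big)\eps^2.
\]
On the other hand, $\langle T_kf,f\rangle\leq\sup|k_\Gamma|\,\|f\|_1^2\leq\sup|k_\Gamma|\,\eps\Vol(E)$ by the Cauchy--Schwarz inequality. Divide by $\eps$ and apply Lemma \ref{lem:kernel}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det} for Tempered Eigenfunctions}\label{subsec:tempered}
Write $s=s_\lambda\geq0$ and $x_+=\max\{x,0\}$, and set $r=\eps R/16$. By hypothesis, $1\leq r<R$ and $R\geq16$. Define
\[
\Phi(u)=\Big(1-\frac{|u|}R\Big)_+(1+\cos su),\qquad\chi(u)=\min\{1,(|u|-r)_+\},\qquad\phi=\chi\Phi.
\]
Then $\phi$ is even, non-negative and supported in $r\leq|u|\leq R$, and $\|\phi'\|_\infty\leq2+\frac2R+s\leq3+s$.

The Fourier transform of $(1-|u|/R)_+$ is the Fej\'er kernel $F(\xi)=4\sin^2(R\xi/2)/(R\xi^2)$, which is non-negative on $\R$ and has $F(0)=R$. Hence
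\[
\widehat\Phi(\xi)=F(\xi)+\tfrac12F(\xi-s)+\tfrac12F(\xi+s)
\]
is non-negative on $\R$, and $\widehat\Phi(s)\geq R/2$. Since $0\leq\Phi\leq2$, for real $\xi$ we also have
\[
|\widehat\Phi(\xi)-\widehat\phi(\xi)|\leq2\int_\R(1-\chi(u))\df u=4r+2\leq6r.
\]
Taking $M=6r$, we obtain $\widehat\phi+M\geq\widehat\Phi\geq0$ on $\R$ and $\widehat\phi(s)+M\geq R/2$. Proposition \ref{prop:main} now gives
\[
\frac{\eps R}8=\frac{\eps R}2-6r\leq3A(3+s)e^{-\eps R/64}\Vol(E),
\]
which is Theorem \ref{thm:det}(1).\qed

\section{Delocalisation of Untempered Eigenfunctions}
When $s_\lambda=ib$, the function $\cos(s_\lambda u)=\cosh(bu)$ grows exponentially, so it suffices to place a bump near $u=\pm R$.

\begin{proof}[Proof of Theorem \ref{thm:det}(2)]
The hypothesis $\eps e^{bR}\geq11$ forces $R\geq2\log11>3$. Take $r=R-2$ and
\[
\phi(u)=\big(1-\big||u|-(R-1)\big|\big)_+.
\]
This function is even, non-negative and supported in $r\leq|u|\leq R$, with $\|\phi'\|_\infty=1$ and $\int\phi=2$. Thus $\widehat\phi\geq-2$ on $\R$, and
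\[
\widehat\phi(ib)\geq2\cosh(b(R-2))\geq e^{bR-1}.
\]
Since $\eps e^{bR-1}\geq11/e>4$, Proposition \ref{prop:main} with $M=2$ gives
\[
\tfrac12\eps e^{bR-1}\leq\eps e^{bR-1}-2\leq3Ae^{-(R-2)/4}\Vol(E).
\]
The result follows because $6e^{3/2}<27$.
\end{proof}

This completes the deterministic theorem, and we finish with its consequence for random surfaces.

\begin{proof}[Proof of Theorem \ref{thm:random}]
By Theorem \ref{thm:MT}(1) with $\kappa=4c$ and Theorem \ref{thm:Mi}, with the stated probability $X$ is $4c\log(g)$-tangle-free and $\InjRad(X)\geq g^{-a}$. On this event, Lemma \ref{lem:tangle} gives \eqref{eq:count} with $R=c\log(g)$ and $A=8g^a$. Substitute these values into Theorem \ref{thm:det}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} N.~Bergeron. \emph{The Spectrum of Hyperbolic Surfaces}. Universitext. Springer, 2016.

\bibitem{BL13} S.~Brooks and E.~Lindenstrauss. Non-localization of eigenfunctions on large regular graphs. \emph{Israel J. Math.}, 193:1--14, 2013.

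\bibitem{BL14} S.~Brooks and E.~Lindenstrauss. Joint quasimodes, positive entropy, and quantum unique ergodicity. \emph{Invent. Math.}, 198:219--259, 2014.

\bibitem{GS} S.~Ganguly and N.~Srivastava. On non-localization of eigenvectors of high girth graphs. \emph{Int. Math. Res. Not. IMRN}, 2021. arXiv:1803.08038.

\bibitem{GLST} C.~Gilmore, E.~Le~Masson, T.~Sahlsten, and J.~Thomas. Short geodesic loops and $L^p$ norms of eigenfunctions on large genus random surfaces. \emph{Geom. Funct. Anal.}, 31:62--110, 2021.

\bibitem{Iw} H.~Iwaniec. \emph{Spectral Methods of Automorphic Forms}. Second edition. American Mathematical Society, 2002.

\bibitem{KT} E.~Kim and Z.~Tao. Polynomial bounds for eigenfunctions and eigenvalues on random covers of hyperbolic surfaces. arXiv:2603.01127, 2026.

\bibitem{LS} E.~Le~Masson and T.~Sahlsten. Quantum ergodicity and Benjamini--Schramm convergence of hyperbolic surfaces. \emph{Duke Math. J.}, 166:3425--3460, 2017.

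\bibitem{Mi} M.~Mirzakhani. Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus. \emph{J. Differential Geom.}, 94:267--300, 2013.

\bibitem{MT} L.~Monk and J.~Thomas. The tangle-free hypothesis on random hyperbolic surfaces. \emph{Int. Math. Res. Not. IMRN}, 2022. arXiv:2008.09363.

\bibitem{RS} Z.~Rudnick and P.~Sarnak. The behaviour of eigenstates of arithmetic hyperbolic manifolds. \emph{Comm. Math. Phys.}, 161:195--213, 1994.

\bibitem{Th} J.~Thomas. Delocalisation of eigenfunctions on large genus random surfaces. \emph{Israel J. Math.}, 250:53--83, 2022. arXiv:2002.01403.

\end{thebibliography}

\end{document}
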